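\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Arbitrary entangled states from static defects in the XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defects in an XXZ chain are known to generate EPR and $W$ states of selected
qubits. We prove that they generate every state. For any nonzero anisotropy, a
fixed pattern of level spacings applies any unitary, to any prescribed accuracy,
to any chosen set of physical qubits, which may form a stretch with no defects.
The couplings are uniform, the Hamiltonian is time independent, and a product
state of the other qubits selects the unitary. The statement fails at zero
anisotropy. If no two chosen qubits are neighbors, the time, the chain length and
the level spacings are polynomial in the circuit size, the distance between the
qubits and the inverse error.
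\end{abstract}

\maketitle

\section{Introduction}

In many solid state quantum computers the couplings between qubits are fixed,
while the level spacing of each qubit can be chosen. A qubit with a modified
spacing is called a defect. Santos showed that resonant defects in an XXZ chain
turn a product state with one or two excitations into an Einstein-Podolsky-Rosen
(EPR) state or a $W$ state of selected qubits \cite{santos}. The waiting time in
that scheme grows exponentially with the distance between the qubits. It is
natural to ask which states defects can generate, and how fast.

Most later results on static chains concern a single excitation. Defects used as
barriers speed up its transfer \cite{barriers}, and a time linear in the distance
has been proved \cite{lippner}. If the couplings are engineered as well, one
obtains perfect transfer \cite{christandl}, almost all one-excitation states with
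real amplitudes \cite{kay}, and certain graph states \cite{clark}. Two-excitation
Dicke states have recently been obtained on engineered networks \cite{dutta}.

General operations have been achieved in two other settings. In the first, one
end of the chain is driven by time-dependent controls
\cite{control,wang,limited}. In the second, a time-independent Hamiltonian
carries out a computation on encoded data. Examples are chains of ten-level
systems \cite{nagaj}, particles on specially designed graphs \cite{walks}, and
fermionic impurity models \cite{pham,arunachalam}. Entanglement generation asks
for more than a computation does, because the state must appear on prescribed
physical qubits, disentangled from all the others. The ability to act in this way
on a region, only by preparing its surroundings, was called physical universality
by Janzing \cite{janzing}. It has been realized in a quantum cellular automaton
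designed for the purpose \cite{schaeffer}. Those two works require translation
invariance, which a chain with defects does not have.

In this paper we show that the XXZ chain with static defects and uniform
couplings applies every unitary to any selected set of qubits. Hence it generates
every state of them. We first use defects to build weak couplings, and a stretch
of chain that imitates a time-dependent field. For separated qubits this gives a
construction with polynomial resources. Adjacent qubits are harder, since their
interaction is strong and their transition frequencies are far higher than those
the imitated field contains. We treat them with a row of identical cells, tuned
to these frequencies, which serves as a phase reference.

\section{Generation of arbitrary states of selected qubits}

We consider an open chain of $N$ qubits with Hamiltonian
\begin{equation}
H=\sum_{x=1}^{N}\frac{\varepsilon_x}{2}\sigma^z_x+\frac B2\sum_{x=1}^{N-1}
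\left[\frac\Delta2\sigma^z_x\sigma^z_{x+1}+X_{x,x+1}\right],\qquad
X_{uv}=\sigma^+_u\sigma^-_v+\sigma^-_u\sigma^+_v ,
\end{equation}
where $\sigma^+=|1\rangle\langle0|$. We set $\hbar=B/2=1$ and write
$n_x=\sigma^+_x\sigma^-_x$ and $U=2\Delta$. Up to a constant,
\begin{equation}
H=\sum_x h_xn_x+\sum_x\left(X_{x,x+1}+Un_xn_{x+1}\right).
\label{H}
\end{equation}
The field $h_x$ is $\varepsilon_x$ minus $\Delta$ times the number of neighbors
of $x$. The anisotropy is fixed throughout, and only $N$ and the fields are
chosen.

Let $S$ be the set of selected qubits. Prepare each qubit outside $S$ in one of
the states $|0\rangle$, $|1\rangle$, $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$,
evolve for a time $T$, and trace these qubits out. If some such preparation and
time give a channel within $\delta$ of a unitary $V$ in diamond norm, we say that
the chain \emph{implements $V$ within $\delta$}. We call an operator
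\emph{conserving} if it commutes with the number of excitations.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\Delta\ne0$ and $\delta>0$. Let $S$ be any
set of qubits in a finite interval whose fields are prescribed arbitrarily. The
interval can be extended to a finite chain (\ref{H}) that implements every
unitary on $S$ within $\delta$. For conserving unitaries the state $|+\rangle$ is
not needed.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\Delta\ne0$. Let $S$ lie in an interval
of $\ell$ sites and contain no two neighbors. For all $G$ and $\delta>0$ there is
a chain (\ref{H}), now with defects inside the interval too, that implements
within $\delta$ every circuit of $G$ two-qubit gates on $S$. The length $N$, the
fields $|h_x|$ and the time $T$ are bounded by a polynomial in $\ell$, $G$ and
$1/\delta$.}
\medskip

By Theorem 1, every pure state of $S$ can be generated with arbitrary accuracy
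from a product state. If the whole chain must start in a computational basis
state, the pure states that can be generated are exactly those with a definite
number of excitations. Indeed, these are the images of basis states under
conserving unitaries, and the reduced state of $S$ then always commutes with its
excitation number. Theorem 2 gives, for instance, Greenberger-Horne-Zeilinger
states, cluster states and all Dicke states \cite{dicke} of distant qubits in
polynomial time.

The condition $\Delta\ne0$ is necessary. For $\Delta=0$, take three adjacent
qubits in a basis state $|s_1s_2s_3\rangle$ and the rest of the chain in any
product state. The evolved occupation of the middle qubit is a linear combination
of the products $c_y^\dagger c_z$ of Jordan-Wigner fermions. Terms with $y\ne z$
have zero mean if $y$ or $z$ is one of the three sites. The mean occupation is
therefore a linear combination of $1,s_1,s_2,s_3$ and $(-1)^{s_1+s_2+s_3}$, so
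its sum over the eight inputs with weights $(-1)^{s_1+s_2}$ vanishes. A
controlled swap gives the occupation $(1-s_1)s_2+s_1s_3$, for which this sum is
$-2$. For some input the occupation is thus wrong by at least $1/4$, whatever the
fields.

In the proofs it suffices to reach an error $O(\delta)$ with $\delta<1$. We
repeatedly use Duhamel's formula: the error of an approximate solution of the
Schr\"odinger equation is at most the time integral of the norm of its residual.

\subsection{Cuts and links}
\label{links}

We begin with a standard averaging estimate (see, e.g., Ref.~\cite{onebound}).
Let $K$ and $A$ be Hermitian, let $\Pi_E$ be the eigenprojectors of $K$, and put
$\bar A=\sum_E\Pi_EA\Pi_E$. Then
\begin{equation}
\left\|e^{-i(\Lambda K+A)t}-e^{-i\Lambda Kt}e^{-i\bar At}\right\|
\le c\,\|A\|\,(1+t\|A\|)/|\Lambda| ,
\label{avg}
\end{equation}
where $c$ depends only on $K$, and $c=\pi$ if $K$ has integer spectrum. To see
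this, let $J=\sum_{E\ne E'}\Pi_EA\Pi_{E'}/(E'-E)$. Since $[K,J]=\bar A-A$,
\[
(\Lambda K+A)(1+J/\Lambda)-(1+J/\Lambda)(\Lambda K+\bar A)=(AJ-J\bar A)/\Lambda .
\]
The left side of (\ref{avg}) is therefore at most $2\|J\|(1+t\|A\|)/|\Lambda|$.
For integer spectrum,
$J=(2\pi i)^{-1}\int_0^{2\pi}(\theta-\pi)e^{iK\theta}Ae^{-iK\theta}d\theta$, so
$\|J\|\le\pi\|A\|/2$.

\emph{Cuts.} A large detuning suppresses the hopping across a bond and leaves its
Ising term \cite{benjamin}. Choose some bonds, which divide the chain into
segments. Add $\Lambda$ to all fields in every second segment, leaving the segment
that contains $S$ unshifted. Apply (\ref{avg}) with $K$ the number of excitations
in the shifted segments. Then $\bar A$ is the unshifted Hamiltonian with the
hopping on the chosen bonds deleted. We call these bonds \emph{cut}. The shifted
segments will always start in basis states, so $e^{-i\Lambda Kt}$ is a global
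phase.

We may thus work with cut bonds and choose $\Lambda$ last. A value polynomial in
$N$, the other fields, $T$ and $1/\delta$ suffices. All the ancillas and controls
below lie among the selected qubits or to their left. If the chain is to continue
on the right, that part is left empty behind a cut and has no effect.

\emph{Links.} We assemble the chain from intervals called \emph{pieces},
separated by empty auxiliary sites with large fields. Let $H_0$ be the sum of the
Hamiltonians of the isolated pieces. A \emph{slow site} is a piece of one site
that has no term in $H_0$. Let $g$ be large. Between the last site $u$ of a piece
and the first site $v$ of the next we insert one of three links, each with its
own parameter $\kappa>0$:
\begin{center}
\begin{tabular}{lll}
 & auxiliary sites & term in $H_1$\\ \hline
(a)\ & one, with field $g^2/\kappa$ & $-\kappa X_{uv}$\\
(b)\ & two, each with field $g/\sqrt\kappa$ & $+\kappa X_{uv}$\\
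(c)\ & one, with field $g/\sqrt\kappa$ and its bond to $v$ cut\quad{} &
$\kappa(Un_un_v+d_u)$
\end{tabular}
\end{center}
Links (a) and (b) are used only between slow sites. The operator
$d_u=\sigma_u^+H_0\sigma_u^--\frac12\{n_u,H_0\}$ is conserving, acts only on the
piece containing $u$, and vanishes if $u$ is a slow site. For each auxiliary site
$y$ we add a compensating field $1/h_y$ to every nonauxiliary site joined to $y$
by an uncut bond. We may also give a slow site $x$ a field $b_x/g^2$, which
contributes $b_xn_x$ to $H_1$.

We claim that, with the auxiliary sites initially empty, the evolution up to time
$g^2\tau$ is generated by
\begin{equation}
H_0+H_1/g^2,\qquad\text{with error at most }\ \mathrm{poly}\cdot(1+\tau)/g .
\label{eff}
\end{equation}
Here poly is a fixed polynomial in $N$, $\|H_0\|$ and the largest $\kappa$ and
$|b_x|$.

To prove this, write the Hamiltonian as $\sum_yh_yn_y+H'$, with the sum over
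auxiliary sites. Let $P$ project on the kernel of the first term, and let $R$ be
the inverse of that term on the complement. Put $w=\|H'\|$ and
$h_{\min}=\min_yh_y$. For small $w/h_{\min}$, the Schrieffer-Wolff
transformation \cite{sw} is a unitary $1+O(w/h_{\min})$ that decouples the range
of $P$. The Hamiltonian on that range is
\[
PH'P-PH'RH'P+PH'RH'RH'P-\tfrac12\{PH'R^2H'P,\,PH'P\}+O(w^4/h_{\min}^3),
\]
with absolute constants.

Let $L_y$ be the sum of $\sigma^-_x$ over the nonauxiliary sites joined to $y$ by
an uncut bond. Let $N_y$ be the sum of $n_x$ over all nonauxiliary neighbors of
$y$. The second order term is $-\sum_yL_y^\dagger L_y/h_y$. The compensating
fields cancel its diagonal part, and what remains is the hopping of the links
(a). Up to $\mathrm{poly}/g^3$, the third order terms are
\[
\sum_y\frac{L_y^\dagger(H_0+UN_y)L_y-\frac12\{L_y^\dagger L_y,H_0\}}{h_y^2}
+\sum_{y,y'\ \mathrm{adjacent}}\frac{L_{y'}^\dagger L_y}{h_yh_{y'}} .
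\]
A link (a) contributes only at order $g^{-4}$. For a link (b) the first sum
vanishes and the second gives $\kappa X_{uv}/g^2$. For a link (c) we have
$L_y=\sigma_u^-$ and $N_y=n_u+n_v$, which gives the entry in the table. All
neglected terms are bounded by $\mathrm{poly}/g^3$, and (\ref{eff}) follows. From
now on, times associated with $H_1$ are measured in units of $g^2$.

\subsection{Control by the initial state}
\label{control}

\emph{The tape.} We store a control signal in a stream of free fermions. Such a
stream also carries the program in Ref.~\cite{arunachalam}. Let
$f(\tau)\in\{0,1\}$ be piecewise constant on $[0,\tau_0]$, with at most $k$
jumps. Take slow sites $0,\dots,d$, numbered from right to left. Join them by
links (a) with $\kappa_x=\Omega\sqrt{(x+1)(d-x)}$, where $\Omega=\pi/2\tau_0$.
This is the chain of Ref.~\cite{christandl}, whose one-excitation dynamics is the
rotation of a spin $d/2$. The probability of going from $x$ to $0$ in time $\tau$
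is
\[
\binom dx p^x(1-p)^{d-x},\qquad p=\sin^2\Omega\tau .
\]
Define $t_x\in[0,\tau_0]$ by $\sin^2\Omega t_x=x/d$, and prepare site $x$ in
$|f(t_x)\rangle$. Let $|\Phi(\tau)\rangle$ be the freely evolving tape. Since the
tape consists of free fermions and $n_0$ is a projector,
\[
\big\|[n_0-f(\tau)]\,|\Phi(\tau)\rangle\big\|^2=\Pr[f(t_x)\ne f(\tau)] ,
\]
where $x$ has the binomial distribution above.

For angles in $[0,\pi/2]$ we have
$|\sin^2\theta-\sin^2\theta'|\ge\sin^2(\theta-\theta')\ge
[2(\theta-\theta')/\pi]^2$. Hence $|t_x-\tau|\ge\rho\tau_0$ implies
$|x/d-p|\ge\rho^2$. By Chebyshev's inequality, the probability is at most
$1/(4d\rho^4)$ unless $\tau$ is within $\rho\tau_0$ of a jump.

Now couple the tape through $n_0Q$ to a system with Hamiltonian $H_s$. As an
approximate solution take $|\Phi(\tau)\rangle$ times the state of the system
evolved with $H_s+f(\tau)Q$. The residual is $[n_0-f(\tau)]Q$ applied to this
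product. With $\rho=d^{-1/6}$, the error at any $\tau\le\tau_0$ is at most
\begin{equation}
\|Q\|\tau_0\left(2k\rho+\frac1{2\sqrt d\,\rho^2}\right)
\le(2k+1)\,\|Q\|\,\tau_0\,d^{-1/6}.
\label{tape}
\end{equation}
A long tape therefore switches $Q$ on and off at will. Only its initial state
depends on $f$.

\emph{Fresh ancillas.} Conservation laws can be circumvented with a coherent
reference system \cite{aberg}. We use many short collisions with fresh ancillas,
as in Ref.~\cite{lmr}. Let $A$ be a Hermitian operator on a system and an
ancilla. Apply $e^{-iA\theta/r}$ to the system and each of $r$ ancillas in turn,
all prepared in $|\phi\rangle$. After the ancillas are traced out, the result is
\begin{equation}
e^{-i\theta\langle\phi|A|\phi\rangle},\qquad
\text{with diamond norm error at most }4\theta^2\|A\|^2/r .
\label{coll}
\end{equation}
Indeed, the actual and the ideal channel of one step agree to first order, and
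each has a Taylor remainder at most $2(\theta\|A\|/r)^2$.

Taking $A=X_{uv}$ and $|\phi\rangle=|+\rangle$ gives rotations about the $x$
axis. Every two-qubit gate is a product of a bounded number of these rotations,
$z$ rotations and controlled-$Z$ gates, and the last two are conserving. Swaps
are conserving too. A circuit of $G$ gates can therefore be replaced, with error
$\delta$, by polynomially many conserving gates on neighboring qubits of a line
that includes $O(G^2/\delta)$ ancillas in $|+\rangle$.

\subsection{Separated qubits}

We now prove Theorem 2. The method of steering a free fermion chain from one end
follows Ref.~\cite{limited}, with the tape in place of the external controls.

Every distance larger than one is a sum of twos and threes. So $S$ is contained
in a row of slow sites joined by links (a) and (b). We extend the row to the left
to hold the ancillas, and call it the register. It has $L=O(\ell+G^2/\delta)$
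sites, with $L\ge2$, labeled $1,\dots,L$. By Sec.~\ref{control}, it remains to
perform polynomially many conserving gates on consecutive register sites.

We give the register the diagonal elements $(L-1)/2$ and hoppings of magnitude
\[
\kappa_j=\frac j2\sqrt{\frac{L^2-j^2}{4j^2-1}},\qquad j=1,\dots,L-1 .
\]
Call its Hamiltonian $H_R$ and its one-excitation matrix $\mathsf h$. Up to the
signs of the hoppings, $\mathsf h$ is the Jacobi matrix of the discrete Chebyshev
polynomials \cite{gautschi}. Whatever the signs, its eigenvalues are
$0,\dots,L-1$, and each eigenvector has weight $1/L$ on site 1. In particular
$e^{-iH_Rt}$ has period $2\pi$.

Let $n(\xi)$ be the occupation of the Jordan-Wigner fermion mode with wave
function $\xi$. Put $\xi(t)=e^{i\mathsf ht}\mathbf e_1$, so that
$e^{iH_Rt}n_1e^{-iH_Rt}=n(\xi(t))$. Then
$\langle\xi(t)|\xi(t')\rangle=L^{-1}\sum_{m=0}^{L-1}e^{im(t'-t)}$. The modes
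$\xi_j=\xi(2\pi j/L)$, $0\le j<L$, are therefore an orthonormal basis. The mode
$\zeta=\xi(\pi/L)$ has components $\zeta_j$ in this basis with
$|\zeta_j|=1/(L|\sin[\pi(2j-1)/2L]|)\ge1/L$.

Between the tape and the register we place two slow sites $\alpha,\beta$, joined
by a link (a) and sharing one excitation. They form a control qubit with Pauli
operators $X=X_{\alpha\beta}$ and $Z=n_\beta-n_\alpha$. Links (c) supply the
coupling $\nu n_0n_\alpha$ to the tape and the coupling $\mu n_\beta n_1$ to the
register. Because $U\ne0$, the magnitudes of $\nu$ and $\mu$ are arbitrary. We add
the field $-\mu/2$ to register site 1. The tape then produces the Hamiltonian
\begin{equation}
f(\tau)\,\nu\,\frac{1-Z}2-\kappa X+\frac\mu2Zn_1+H_R .
\end{equation}
For $|\nu|\ge\kappa\ge|\mu|\ge\|H_R\|\ge1$ we have four kinds of pulse.
\begin{enumerate}
\item $f=1$ for a time at most $2\pi/|\nu|$ gives any $Z$ rotation, with error
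$O(\kappa/|\nu|)$.
\item $f=0$ for a time at most $2\pi/\kappa$ gives any $X$ rotation, with error
$O(|\mu|/\kappa)$.
\item $f=0$ for a time $t\le2\pi$ gives $e^{-iH_Rt}$ and a known $X$ rotation.
By (\ref{avg}) with $K=X$, the error is $O(\mu^2/\kappa)$.
\item $f=1$ for a time $\pi/|\mu|$ gives $C=e^{\mp i\pi Zn_1/2}$ and a known $Z$
rotation. By (\ref{avg}) with $K=n_\alpha$, the error is
$O(\kappa^2/|\nu|+\|H_R\|/|\mu|)$.
\end{enumerate}
The first two kinds undo the known rotations. We also use them at the start to
bring the control qubit to the state with $X=1$.

Consider ideal pulses first. Since $C^4=1$ and the register is periodic, we can
perform $C_t=e^{iH_Rt}Ce^{-iH_Rt}$ and its inverse. They satisfy
$C_t^{-1}XC_t=X(-1)^{n(\xi(t))}$. Conjugate an $X$ rotation by $C_t$, or by
$C_0C_{2\pi/L}$. The control qubit returns to its state with $X=1$, and the
register undergoes $\exp[-i\theta(-1)^{n(\xi(t))}]$ or
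$\exp[-i\theta(-1)^{n(\xi_0)+n(\xi_1)}]$. Up to global phases, a bounded number
of pulses thus gives
\begin{equation}
e^{-i\theta n(\xi(t))}\qquad\text{and}\qquad e^{-i\theta n(\xi_0)n(\xi_1)}
\label{gates}
\end{equation}
for any $\theta$ and $t$.

To mix two modes $j\ne m$, let $F_j=1-2|\xi_j\rangle\langle\xi_j|$ and
$\Pi=|\zeta\rangle\langle\zeta|$. Comparing matrix elements gives
\[
\Pi-F_j\Pi F_j-F_m\Pi F_m+F_jF_m\Pi F_jF_m
=4\zeta_j\zeta_m^*|\xi_j\rangle\langle\xi_m|+\mathrm{H.c.}
\]
After second quantization each term on the left has norm one, and its exponential
is a product of a bounded number of gates (\ref{gates}). Since
$|\zeta_j\zeta_m|\ge L^{-2}$, Trotter's formula with $r$ steps gives a rotation
of the two modes by any angle, with error $O(L^4/r)$. Any $L\times L$ unitary is a
product of $O(L^2)$ such rotations and phases \cite{reck}. Every conserving free
fermion unitary therefore costs polynomially many pulses, for any inverse
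polynomial error.

Up to a phase, a conserving gate on register sites $x,x+1$ is a free fermion
unitary times $e^{-i\theta n_xn_{x+1}}$. The last factor is the second gate in
(\ref{gates}) conjugated by a free fermion unitary. Hence the whole circuit is
obtained with error $O(\delta)$ from at most $k$ ideal pulses, where $k$ is a
polynomial in $\ell$, $G$ and $1/\delta$.

Now choose
\[
|\mu|=k\|H_R\|/\delta,\qquad\kappa=k\mu^2/\delta,\qquad
|\nu|=k\kappa^2/\delta,\qquad\tau_0=2\pi k .
\]
The pulse errors add up to $O(\delta)$. Then choose $d$ from (\ref{tape}), $g$
from (\ref{eff}) and $\Lambda$ from (\ref{avg}), in this order, so that each
contributes an error at most $\delta$. All these quantities are polynomial, and so
is $T\le g^2\tau_0$. The circuit enters only through the initial state and $T$.
This proves Theorem 2.

Changing each field by at most $\delta/(NT)$ changes the evolution by at most
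$\delta$. The fields therefore need only inverse polynomial precision.

\subsection{Arbitrary qubits}

We turn to Theorem 1. The chain now consists of a tape, $M$ identical cells and a
block that contains the given interval, in this order.

\emph{The block.} Fix $V$ for the moment. By Sec.~\ref{control}, $V$ is
approximated by a circuit of conserving gates on neighbors, once enough ancillas
are added to the left of the interval. If $V$ is conserving we use instead a
theorem of Marvian \cite{marvian}: every conserving unitary is realized by
conserving two-qubit gates and one ancilla in $|0\rangle$. We add one more site
on the left, in $|0\rangle$, and give all added sites zero field. This is the
block. Label its sites $1,\dots,m$, with $m\ge3$, call its Hamiltonian
$H_{\mathcal B}$, and write
\begin{equation}
n_1(t)=e^{iH_{\mathcal B}t}n_1e^{-iH_{\mathcal B}t}
=\sum_\omega e^{i\omega t}A_\omega .
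\end{equation}
Here $\omega$ runs over the differences of eigenvalues of $H_{\mathcal B}$, and
$A_\omega^\dagger=A_{-\omega}$. We put $A_\omega=0$ for all other $\omega$.
Degeneracies are allowed.

We claim that the circuit is approximated by finite products of the unitaries
$e^{-i\theta n_1(t)}$. The argument is of the kind used in Ref.~\cite{wang}. Let
$\mathfrak a$ be the space of Hermitian generators of the closed group that these
unitaries generate. It is closed under $i[\cdot,\cdot]$. It is also invariant
under $i[H_{\mathcal B},\cdot]$, because $e^{iH_{\mathcal B}t}$ normalizes the
group. With $X_x=X_{x,x+1}$, $Y_x=i[n_x,X_x]$ and $Y_0=0$, we have
\[
i[H_{\mathcal B},n_x]=Y_{x-1}-Y_x,\qquad i[n_x,Y_x]=-X_x,\qquad
i[X_x,Y_x]=2(n_x-n_{x+1}).
\]
By induction $\mathfrak a$ contains all $n_x$, $X_x$ and $Y_x$. Next,
$i[H_{\mathcal B},X_1]$ equals $-Un_3Y_1$ plus an element of $\mathfrak a$. So
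$\mathfrak a$ contains $n_3Y_1$, and hence $(n_1-n_2)n_3$. Conjugation by
$e^{i\pi X_x/2}$ exchanges $n_x$ and $n_{x+1}$, which gives $(n_1-n_x)n_{x+1}$
for all $x\ge2$. On the subspace $n_1=0$ we thus have the generators of all
conserving gates on neighbors among the sites $2,\dots,m$. This proves the claim.

\emph{The cell.} Call a list of numbers $\lambda_a$ \emph{nonresonant} if
$\lambda_a+\lambda_b=\lambda_c+\lambda_d$ implies $\{a,b\}=\{c,d\}$. The
differences $\lambda_a-\lambda_b$ with $a\ne b$ are then distinct and nonzero. A
cell is a piece with one excitation. Let $\lambda_a$ be its energies and $\psi_a$
its real normalized eigenvectors, and put $\phi_a=\psi_a(1)$ and $q_a=\phi_a^2$.
As for any Jacobi matrix, no $\psi_a$ vanishes at either end. We need a cell such
that
\begin{itemize}
\item[(i)] each of the lists $(\lambda_a)$ and $(q_a)$ is nonresonant;
\item[(ii)] every nonzero frequency $\omega$ of the block is a difference
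$\lambda_b-\lambda_a$.
\end{itemize}

Let $\omega_1,\omega_2,\dots$ be the distinct positive frequencies, and let
$\Gamma$ exceed them all. List the numbers $4^i\Gamma$ and $4^i\Gamma+\omega_i$ as
$e_1,\dots,e_n$. This list is nonresonant, since a sum of two entries determines
first the two indices $i$ and then which $\omega_i$ are present. Take a cell of
$2n$ sites. Give site $2j-1$ the field $\gamma^{2^{j-1}}$, with $\gamma$ large.
Let the field of site $2j$ range over a small closed interval centered at $e_j$,
these intervals being disjoint and independent of $\gamma$.

The vector $\mathbf e_x+\sum_{y=x\pm1}\mathbf e_y/(h_x-h_y)$ solves the
eigenvalue equation with eigenvalue $h_x$ up to a residual $O(1/\gamma)$. The
fields stay separated, so the eigenpairs can be labeled by the sites, with
\[
\lambda_x=h_x+O(1/\gamma),\qquad|\psi_x(x)|=1-O(1/\gamma),
\]
uniformly over the intervals. For large $\gamma$ the continuous map
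$(h_{2j})\mapsto(e_j+h_{2j}-\lambda_{2j})$ sends the product of the intervals
into itself. At a fixed point, which exists by Brouwer's theorem,
$\lambda_{2j}=e_j$ for all $j$. This gives (ii). If a relation
$\lambda_a+\lambda_b=\lambda_c+\lambda_d$ involves an odd site, then for large
$\gamma$ its highest level must occur on both sides, and the relation is trivial.
So $(\lambda_a)$ is nonresonant.

The three-term recurrence gives
$\psi_x(x)=\phi_x\det(\lambda_x-\mathsf h_{<x})$, where $\mathsf h_{<x}$ is the
one-excitation matrix of the sites $1,\dots,x-1$. The eigenvalue estimate applies
to this matrix too, so
\[
|\phi_x|=[1+o(1)]\prod_{y<x}|h_x-h_y|^{-1}.
\]
Thus $|\phi_x|$ is of exact order $\gamma^{-p_x}$, with $p_{2j}=2^j-1$ and
$p_{2j-1}=(j-1)2^j$. These exponents are all different. For large $\gamma$ any two
of the $q_a$ differ by a factor larger than two, so $(q_a)$ is nonresonant. We fix
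such a $\gamma$.

\emph{The row of cells.} Take $M\ge4$ even. The odd cells have their site 1 on
the left, and the even cells are their mirror images. Each cell starts with its
excitation on its site 1, that is, in $|\phi\rangle=\sum_a\phi_a|a\rangle$. The
tape, the cells and the block are joined by links (c) with $\kappa=1$. These links
do not alter the fields of the block.

Apply (\ref{eff}), and then (\ref{avg}) with $K=H_0$ and $g^2$ in place of
$\Lambda$. Up to an error that vanishes as $g\to\infty$, the evolution for a time
$g^2\tau$ is
\begin{equation}
e^{-ig^2\tau H_0}\,e^{-i\tau(H_{\rm tape}+Un_0Q_1+\bar H)} .
\label{slow}
\end{equation}
Here $Q_j$ is $Q=\sum_aq_a|a\rangle\langle a|$ acting on cell $j$. We denote the
level of cell $j$ by $s_j$ and write diagonal operators as functions of these
labels. Since $(\lambda_a)$ is nonresonant, averaging the coupling of two cells
leaves only diagonal terms and the exchanges $E^{ab}_j=|ab\rangle\langle ba|$ of
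cells $j$ and $j+1$. Therefore
\begin{equation}
\bar H=F+U\sum_{j=1}^{M-1}\sum_{a\ne b}w^{ab}_jE^{ab}_j,\qquad
F=\sum_{j=1}^{M-1}\chi_j(s_j,s_{j+1})+UD_M,
\end{equation}
where the coupling to the block is given by
\begin{equation}
D_j=\sum_{a,b}\phi_a\phi_b\,|a\rangle\langle b|_j\otimes A_{\lambda_b-\lambda_a}.
\end{equation}
The coefficient $w_j^{ab}$ is the product of the weights of the levels $a$ and $b$
on the facing ends of the cells, so it is nonzero. Of the real functions $\chi_j$
we need only that $\chi_2=Uq_{s_2}q_{s_3}$ plus functions of a single label.

\emph{Operations available to the tape.} Let $\mathcal G$ be the closure of the
set of evolutions generated by $\bar H+f(\tau)UQ_1$, over all switching functions
and durations. A closed subsemigroup of a compact group is a group, so
$\mathcal G$ is a compact Lie group, as is usual in control theory \cite{js}. Its
space $\mathfrak g$ of Hermitian generators contains $\bar H$ and $Q_1$. Let
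$\mathfrak g_{\mathbb C}$ be the complex span of $\mathfrak g$. Its Hermitian
elements lie in $\mathfrak g$.

We use the following rule. If $K\in\mathfrak g$ and
$A\in\mathfrak g_{\mathbb C}$, then the components of $A$ in the eigenspaces of
$[K,\cdot]$ lie in $\mathfrak g_{\mathbb C}$. This holds because the projections
on those eigenspaces are polynomials in $[K,\cdot]$. We proceed in three steps.

First, we obtain all $Q_j$ and $E_j^{ab}$. Suppose that $j<M$, that
$Q_j\in\mathfrak g$, and that the exchanges to the left of cell $j$ lie in
$\mathfrak g_{\mathbb C}$. Since $(q_a)$ is nonresonant, the component of
$\bar H$ with eigenvalue $q_a-q_b$ under $[Q_j,\cdot]$ is $Uw_j^{ab}E_j^{ab}$,
plus a multiple of $E_{j-1}^{ba}$ if $j>1$. So
$E_j^{ab}\in\mathfrak g_{\mathbb C}$, and $\mathcal G$ contains
\begin{equation}
\Sigma_j=\exp\Big(\frac{i\pi}2\sum_{a\ne b}E_j^{ab}\Big)
=\mathrm{SWAP}_{j,j+1}\;i^{[s_j\ne s_{j+1}]} ,
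\label{sigma}
\end{equation}
where the bracket is 1 if the condition holds and 0 otherwise. Then
$Q_{j+1}=\Sigma_jQ_j\Sigma_j^\dagger\in\mathfrak g$, which completes the
induction. It follows that $F\in\mathfrak g$.

Second, we remove the phase from (\ref{sigma}), since it would entangle the cells
as they are moved. Let $P_j^c=|c\rangle\langle c|_j$. The operator
$E_1^{ab}P_3^c$ is an eigenvector of $[F,\cdot]$. Its eigenvalue is
$U(q_b-q_a)q_c$ plus a number independent of $c$. These eigenvalues are distinct
for different $c$, so the rule applied to $E_1^{ab}$ gives
$E_1^{ab}P_3^c\in\mathfrak g_{\mathbb C}$. Its commutator with its adjoint is
$(P_1^aP_2^b-P_1^bP_2^a)P_3^c$. Multiplying by $\chi(a,c)$ and summing over
$a,b,c$ shows that $\chi(s_1,s_3)-\chi(s_2,s_3)\in\mathfrak g$ for every real
function $\chi$. Conjugation by the $\Sigma_j$ permutes the labels in a diagonal
operator. Changing one argument of $\chi$ at a time, we find
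\begin{equation}
\chi(s_j,s_l)-\chi(s_1,s_2)\in\mathfrak g\qquad
\text{for all real $\chi$ and all }j\ne l .
\label{diag}
\end{equation}
In particular $\mathcal G$ contains $\mathrm{SWAP}_{j,j+1}\,i^{[s_1\ne s_2]}$ for
$j\ge3$. The phase now acts only on the first two cells, which we set aside.

Third, we couple any other cell to the block. Subtracting operators (\ref{diag})
from $F$ gives $D_M+\chi(s_1,s_2)\in\mathfrak g$ for some $\chi$. The swaps just
obtained turn this into $D_j+\chi(s_1,s_2)$ for every $j\ge3$. The rule with
$K=Q_j$ separates the terms $|a\rangle\langle b|_j\otimes A_{\lambda_b-\lambda_a}$
with $a\ne b$ from one another and from $Q_j\otimes A_0+\chi(s_1,s_2)$. So, up to
an added operator on cells 1 and 2, $\mathfrak g$ contains
\begin{equation}
\Theta_j(t)=\frac{Q_j\otimes A_0}{\sum_aq_a^2}
+\sum_{a\ne b}\frac{e^{i(\lambda_b-\lambda_a)t}}{\phi_a\phi_b}\,
|a\rangle\langle b|_j\otimes A_{\lambda_b-\lambda_a}
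\end{equation}
for all $j\ge3$ and all real $t$. The added operator acts on a separate tensor
factor and does not affect the block. By (i) and (ii), each nonzero frequency of
the block occurs exactly once in the sum. Hence
\begin{equation}
\langle\phi|\Theta_j(t)|\phi\rangle=n_1(t).
\end{equation}
The norm of $\Theta_j(t)$ does not depend on $j$ or $M$. We may therefore use the
cells $3,\dots,M$ as the fresh ancillas in (\ref{coll}). For large $M$, an
element of $\mathcal G$ reproduces on the block any given finite product of the
$e^{-i\theta n_1(t)}$ with error $\delta$. Some switching function $f_V$, of
finite duration $\tau_V$, thus produces $V$ on $S$ with error $O(\delta)$.

\emph{Choice of the parameters.} Take a finite $\delta$-net of the unitaries on
$S$ that includes a $\delta$-net of the conserving ones. Choose a block with
enough ancillas for every $V$ in the net. Then choose the cell, the number $M$
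and the functions $f_V$. Put $\tau_0=\max_V\tau_V$, extend each $f_V$ by zero, and
choose the length of the tape from (\ref{tape}).

It remains to deal with the first factor of (\ref{slow}). Its part acting on the
cells disappears when they are traced out. By Dirichlet's simultaneous
approximation theorem, there are arbitrarily large $g$ for which the finitely many
operators $e^{-ig^2\tau_VH_{\mathcal B}}$ are all within $\delta$ of the
identity. Choose such a $g$, large enough that (\ref{slow}) holds with error
$\delta$, and finally choose $\Lambda$. The resulting chain implements each $V$
in the net within $O(\delta)$ at the time $T=g^2\tau_V$. It therefore implements
every unitary within $O(\delta)$. The tape, the cells and the auxiliary sites
start in basis states, so $|+\rangle$ occurs only among the ancillas of the block,
and only for nonconserving $V$. This proves Theorem 1.

\section{Conclusion}

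We have determined which pure states static defects can generate on selected
qubits of an XXZ chain with $\Delta\ne0$. From product states they generate all of
them, and from basis states they generate exactly those with a definite number of
excitations. The EPR and $W$ states of Ref.~\cite{santos} are special cases. One
pattern of defects serves for all unitaries on the selected qubits, and the
defects can all lie outside the interval that contains them. For separated qubits,
every state with a polynomial circuit is generated in polynomial time.

These are statements of principle. The constructions use many more defects than
the schemes for a single EPR pair, the polynomials in Theorem 2 have high degree,
and Theorem 1 gives no bound on the resources. We leave open whether polynomial
resources suffice for circuits on adjacent qubits, and whether the level spacings
can be kept bounded as the error goes to zero.

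\begin{thebibliography}{99}
\bibitem{santos} L. F. Santos, Phys. Rev. A \textbf{67}, 062306 (2003),
arXiv:quant-ph/0303157; see also arXiv:quant-ph/0505072.
\bibitem{barriers} S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina,
Phys. Rev. A \textbf{87}, 042313 (2013); X. Chen, R. Mereau, and D. L. Feder,
Phys. Rev. A \textbf{93}, 012343 (2016).
\bibitem{lippner} G. Lippner and Y. Shi, arXiv:2601.20237.
\bibitem{christandl} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl,
Phys. Rev. Lett. \textbf{92}, 187902 (2004).
\bibitem{kay} A. Kay, New J. Phys. \textbf{19}, 043019 (2017); Quantum
\textbf{1}, 24 (2017).
\bibitem{clark} S. R. Clark, C. Moura Alves, and D. Jaksch, New J. Phys.
\textbf{7}, 124 (2005).
\bibitem{dutta} S. Dutta, arXiv:2609.09654.
\bibitem{control} D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti,
Phys. Rev. A \textbf{79}, 060305(R) (2009).
\bibitem{wang} X. Wang, D. Burgarth, and S. Schirmer, Phys. Rev. A \textbf{94},
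052319 (2016), arXiv:1202.1033.
\bibitem{limited} A. Kay and P. J. Pemberton-Ross, Phys. Rev. A \textbf{81},
010301(R) (2010); D. Burgarth \emph{et al.}, Phys. Rev. A \textbf{81}, 040303(R)
(2010).
\bibitem{nagaj} D. Nagaj and P. Wocjan, Phys. Rev. A \textbf{78}, 032311 (2008).
\bibitem{walks} A. M. Childs, D. Gosset, and Z. Webb, Science \textbf{339}, 791
(2013); K. Thompson, C. Gokler, S. Lloyd, and P. Shor, arXiv:1511.05656.
\bibitem{pham} N. C. M. Pham and R. A. Santos, arXiv:2604.08466.
\bibitem{arunachalam} S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt,
A. Gheorghiu, and Z. Li, arXiv:2610.02130.
\bibitem{janzing} D. Janzing, arXiv:1009.1720.
\bibitem{schaeffer} L. Schaeffer, ``A physically universal quantum cellular
automaton,'' in \emph{Cellular Automata and Discrete Complex Systems}
(Springer, 2015).
\bibitem{dicke} A. B\"artschi and S. Eidenbenz, arXiv:1904.07358.
\bibitem{onebound} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum
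\textbf{6}, 737 (2022).
\bibitem{benjamin} S. C. Benjamin and S. Bose, Phys. Rev. Lett. \textbf{90},
247901 (2003).
\bibitem{sw} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326},
2793 (2011).
\bibitem{aberg} J. \AA berg, Phys. Rev. Lett. \textbf{113}, 150402 (2014).
\bibitem{lmr} S. Lloyd, M. Mohseni, and P. Rebentrost, Nat. Phys. \textbf{10},
631 (2014).
\bibitem{gautschi} W. Gautschi, \emph{Orthogonal Polynomials: Computation and
Approximation} (Oxford University Press, 2004).
\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani,
Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{marvian} I. Marvian, Nat. Phys. \textbf{18}, 283 (2022),
arXiv:2003.05524.
\bibitem{js} V. Jurdjevic and H. J. Sussmann, J. Differential Equations
\textbf{12}, 313 (1972).
\end{thebibliography}

\end{document}
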